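\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
{\large Affine shuffles and semisimple conjugacy classes without the Brauer complex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
AMS Subject Classifications: 20G40, 20F55
\end{center}

\begin{abstract}
Each semisimple conjugacy class of a split, simply connected finite group of Lie type determines a conjugacy class of the Weyl group. Fulman conjectured, and Carter proved using the Brauer complex, that a random semisimple class and a Cellini affine shuffle give the same distribution on classes of the Weyl group. A short direct proof is given. A semisimple element is moved slightly along the sum of the positive coroots of its centralizer, after which Cellini's inequalities follow from one linear identity. The argument also applies to groups twisted by a graph automorphism.
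\end{abstract}

\section{Introduction}

The riffle shuffles analyzed by Bayer and Diaconis \cite{BD} have a surprising link with finite fields. Diaconis, McGrath and Pitman \cite{DMP} showed that the cycle lengths of a $q$-shuffle of $n$ cards are distributed like the degrees of the irreducible factors of a random monic degree $n$ polynomial over $\mathbb{F}_q$. Fulman \cite{F1} proposed a version for every root system, in which polynomials become semisimple conjugacy classes and riffle shuffles become measures constructed by Cellini \cite{Ce}. He checked several cases, including type $C$ in odd characteristic. The general statement is the main theorem of \cite{F2}, and is Theorem \ref{main} below.

The proof in \cite{F2} is due to Carter, and we know of no other which covers all types. It starts from Deriziotis' theorem \cite{De} that semisimple classes correspond to the top dimensional simplices of the Brauer complex of Humphreys \cite{Hu} (see also Section 3.8 of \cite{C}, and \cite{Br} for other isogeny types). The class attached to a simplex is located as the intersection of a shrinking sequence of alcoves. Following the types of the walls along this sequence shows that a certain Weyl group element permutes a set of nodes of the extended Dynkin diagram. These nodes form a simple system for the centralizer, and a separate lemma then identifies the maximally split torus.

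Our purpose is to show that these steps can be bypassed. We begin with the maximally split torus instead of ending with it. By definition it lies in a Frobenius stable Borel subgroup of the centralizer, so the sum $z$ of the corresponding positive coroots is fixed by the element $w$ which twists the torus. The equation $qv=y+w^{-1}v$, which says that the semisimple element is defined over $\mathbb{F}_q$, can therefore be deformed to
\[ q(v+\epsilon z)=y+w^{-1}(v+q\epsilon z). \]
The two points in parentheses lie inside a single alcove, and this is precisely the condition for Cellini's measure to count the pair $(w,y)$. No point on a wall has to be examined, no fixed point has to be constructed, and no simple system of a centralizer has to be identified. Nothing proved in \cite{F2} or \cite{De} is used.

The resulting bijection is the one in Carter's proof; what is new is the way of reaching it. The pairs $(w,y)$, the undeformed equation, and the comparison of two sets of size $q^r$ all come from the theory of the Brauer complex. Lemma \ref{alcove} is in substance due to Cellini, and corresponds to the first step of Carter's argument; a proof is included. Moving a point off the walls in order to select a chamber is a standard device, underlying Tits' projection maps \cite{Ti}. The contribution here is to move in a direction fixed by $w$.

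Section \ref{groups} recalls the map from semisimple classes to classes of the Weyl group, and the two textbook facts about algebraic groups which are needed. Section \ref{cellini} defines the affine shuffles and states the theorem. Section \ref{proofsec} gives the proof, followed by an example and the extension to twisted groups.

\section{Algebraic Groups} \label{groups}

Let $G$ be a simply connected semisimple group of rank $r$ over $\overline{\mathbb{F}}_q$, with a split Frobenius map $F$. Thus there is a maximal torus $T_0$ on which $F(t)=t^q$. Write $R$ for the set of roots, $U_\beta$ for the root subgroups, and $W=N_G(T_0)/T_0$ for the Weyl group. The map $F$ stabilizes each $U_\beta$ and acts trivially on $W$.

Since $G$ is simply connected, the cocharacter lattice $Y$ of $T_0$ is the coroot lattice. Put $V=Y\otimes\mathbb{R}$. Fixing an embedding of $\overline{\mathbb{F}}_q^{\,*}$ in $\mathbb{R}/\mathbb{Z}$ gives a $W$-equivariant embedding of $T_0=Y\otimes\overline{\mathbb{F}}_q^{\,*}$ in $V/Y$. If $v\in V$ represents $t\in T_0$, then $qv$ represents $t^q$, and a root $\beta$ satisfies $\beta(t)=1$ exactly when $\langle\beta,v\rangle\in\mathbb{Z}$.

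The following facts are due to Steinberg \cite{St}.

\medskip
{\it Fact 1:} (Theorems 3.5.3, 3.5.4 and 3.5.6 of \cite{C}) For $t\in T_0$, the group $C_G(t)$ is connected and reductive, with root system $\{\beta\in R:\beta(t)=1\}$.

\medskip
{\it Fact 2:} (Proposition 3.7.3 and Theorem 3.7.6 of \cite{C}) The group $G^F$ has $q^r$ semisimple conjugacy classes, and no two of them are conjugate in $G$.

\medskip
Fact 2 involves no alcove geometry. It follows from Fact 1 and Lang's theorem, because the fundamental characters identify $T_0/W$ with affine $r$-space. For $SL(n,q)$ it just counts characteristic polynomials.

Now let $c$ be a semisimple class of $G^F$ and let $x\in c$. Choose a maximally split torus $T$ of $C_G(x)$, that is, an $F$-stable maximal torus lying in an $F$-stable Borel subgroup $B$ of $C_G(x)$. It contains $x$ and is a maximal torus of $G$. If $T=gT_0g^{-1}$, then $g^{-1}F(g)$ normalizes $T_0$; let $w$ be its image in $W$. The conjugacy class of $w$ does not depend on the choices (Sections 1.17 and 3.3 of \cite{C}), and is denoted $\Phi(c)$. For $SL(n,q)$, its cycle lengths are the degrees of the irreducible factors of the characteristic polynomial of $x$.

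\section{Cellini's Measure} \label{cellini}

Fix a positive system in $R$, and set $\chi(\beta)=0$ for positive roots and $\chi(\beta)=1$ for negative roots. Let $\tilde{\Pi}$ consist of the simple roots and the negative of the highest root of each irreducible component. The cyclic descents of $w\in W$ are the $\alpha\in\tilde{\Pi}$ with $\chi(w\alpha)=1$.

Let $k$ be a positive integer. For $I\subseteq\tilde{\Pi}$, let $a_{k,I}$ count the $y\in Y$ such that $\langle\alpha,y\rangle+k\chi(\alpha)$ is zero for $\alpha\in I$ and positive for $\alpha\in\tilde{\Pi}-I$. In the normalization of \cite{F2}, the affine $k$-shuffle gives $w$ the mass $x_k(w)=k^{-r}\sum_I a_{k,I}$, summed over the sets $I$ containing no cyclic descent of $w$. Call a pair $(w,y)\in W\times Y$ {\it $k$-admissible} if
\[ \langle\alpha,y\rangle+k\chi(\alpha)\ \geq\ \chi(w\alpha)\qquad\mbox{for all }\alpha\in\tilde{\Pi}. \]
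Since the left side is an integer, the definition of $x_k$ says that
\begin{equation} \label{def}
k^r x_k(w)=|\{y\in Y:(w,y)\mbox{ is $k$-admissible}\}|.
\end{equation}

The alcoves are the open regions into which the hyperplanes $\langle\beta,\cdot\rangle=m$ (with $\beta\in R$ and $m\in\mathbb{Z}$) divide $V$. We use the basic fact about them.

\medskip
{\it Fact 3:} (Chapter VI, Section 2 of \cite{Bo}) The group $Y\rtimes W$ permutes the alcoves simply transitively. One alcove is
\begin{align*}
A&=\{v\in V: 0<\langle\beta,v\rangle+\chi(\beta)<1\mbox{ for all }\beta\in R\}\\
 &=\{v\in V: 0<\langle\alpha,v\rangle+\chi(\alpha)\mbox{ for all }\alpha\in\tilde{\Pi}\}.
\end{align*}

\begin{lemma} \label{alcove}
Let $b$ be any point of $A$. A pair $(w,y)$ is $k$-admissible if and only if $y+w^{-1}b\in kA$. There are exactly $k^r$ such pairs.
\end{lemma}

\begin{proof}
For $\alpha\in\tilde{\Pi}$,
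\[ \langle\alpha,y+w^{-1}b\rangle+k\chi(\alpha)
=\big[\langle\alpha,y\rangle+k\chi(\alpha)-\chi(w\alpha)\big]+\big[\langle w\alpha,b\rangle+\chi(w\alpha)\big]. \]
The first bracket is an integer and the second lies in $(0,1)$. So the left side is positive exactly when the first bracket is nonnegative, which is the first assertion. Thus the alcove $y+w^{-1}A$ lies inside $kA$ if $(w,y)$ is $k$-admissible, and misses $kA$ otherwise. By Fact 3, the number of $k$-admissible pairs is ${\rm vol}(kA)/{\rm vol}(A)=k^r$.
\end{proof}

We can now state Theorem 1 of \cite{F2}. (A stray summation sign on the left side of the formula there has been dropped.)

\begin{theorem} \label{main}
Suppose that $G$ is semisimple and simply connected, and that $F$ is a split Frobenius map over $\mathbb{F}_q$. If $c$ is uniformly distributed on the semisimple conjugacy classes of $G^F$, then every conjugacy class $C$ of $W$ satisfies
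\[ {\rm Prob}(\Phi(c)=C)=\sum_{w\in C}x_q(w). \]
\end{theorem}

\section{Proof of Theorem \ref{main}: Moving Off the Walls} \label{proofsec}

\begin{proof}
Step 1 finds a direction which leads off the walls. Step 2 uses it to attach to each class $c$ a $q$-admissible pair $(w,y)$ with $w\in\Phi(c)$. Step 3 shows that every such pair occurs once.

\medskip
{\it Step 1:} Given $c$, choose $x,T,B,g,w$ as in the definition of $\Phi(c)$, and let $v\in V$ represent $t=g^{-1}xg\in T_0$. By Fact 1, the set
\[ P=\{\beta\in R: gU_\beta g^{-1}\subseteq B\} \]
is a positive system in the (possibly empty) root system $R_v=\{\beta\in R:\langle\beta,v\rangle\in\mathbb{Z}\}$. Put
\[ z=\sum_{\beta\in P}\beta^{\vee}. \]
Since $F(gU_\beta g^{-1})=gU_{w\beta}g^{-1}$ and $F(B)=B$, we have $wP=P$, and so $wz=z$. As usual $z$ pairs to $2$ with each simple root of $P$, so $\langle\beta,z\rangle\neq0$ for all $\beta\in R_v$. Hence for small $\epsilon>0$, no root takes an integer value on the segment $\{v+sz:0<s\leq q\epsilon\}$. The segment therefore lies in one alcove, say $\lambda+uA$ with $\lambda\in Y$ and $u\in W$.

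We may assume that this alcove is $A$. Indeed, replace $g$ by $g\dot{u}$, where $\dot{u}\in N_G(T_0)$ represents $u$, and replace $v$ by $u^{-1}(v-\lambda)$. Then $w$ becomes $u^{-1}wu$ and $z$ becomes $u^{-1}z$, so the segment moves into $A$.

\medskip
{\it Step 2:} The equation $F(x)=x$ says that $t^q=w^{-1}(t)$. Hence $y=qv-w^{-1}v$ belongs to $Y$. Because $w$ fixes $z$,
\begin{equation} \label{key}
y+w^{-1}(v+q\epsilon z)=q(v+\epsilon z).
\end{equation}
Both $v+q\epsilon z$ and $v+\epsilon z$ lie in $A$. By Lemma \ref{alcove}, the pair $(w,y)$ is $q$-admissible.

\medskip
{\it Step 3:} Fix one such pair for each class $c$. The eigenvalues of $w^{-1}$ are roots of unity, so $q-w^{-1}$ is invertible on $V$. Thus the pair determines $v=(q-w^{-1})^{-1}y$, hence $t$, hence $c$ by Fact 2. We have an injection from the $q^r$ semisimple classes to the $q^r$ pairs which are $q$-admissible, and it must be a bijection. Since $w\in\Phi(c)$, the classes with $\Phi(c)=C$ correspond to the pairs with $w\in C$. Dividing by $q^r$ and using (\ref{def}) gives the theorem.
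\end{proof}

As an example, take $x={\rm diag}(-1,1,-1)$ in $SL(3,3)$, with $T=T_0$, $g=1$ and $v=(\frac12,0,-\frac12)$. This point is on a wall of $A$, and $R_v=\{\pm(e_1-e_3)\}$. Choosing $P=\{e_3-e_1\}$ gives $z=(-1,0,1)$, which points into $A$. The resulting pair is $w=1$, $y=(1,0,-1)$, and it is $3$-admissible. The transposition $(13)$ also satisfies $t^q=w^{-1}(t)$, but it does not fix $z$, and the corresponding vector $y=(2,0,-2)$ violates the inequality for $\alpha=e_3-e_1$.

\medskip
{\bf Remark:} The same proof handles groups twisted by a graph automorphism, such as $SU(n,q)$. Let $F$ be any Frobenius map defining $G$ over $\mathbb{F}_q$, and let $T_0$ be maximally split, with the positive system given by an $F$-stable Borel subgroup. Then $F$ acts on $Y$ as $q\sigma$, where $\sigma$ is a diagram symmetry, so that $\sigma A=A$. Facts 1 and 2 remain true. Transported to $T_0$ by $g$, the action of $F$ on $T$ is $q\sigma w$ for some $w\in W$, and $\Phi(c)$ is defined as the $W$-conjugacy class of $\sigma w$ in the coset $\sigma W$. Run the three steps with $\sigma w$ in place of $w$. Equation (\ref{key}) becomes
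\[ y+w^{-1}\sigma^{-1}(v+q\epsilon z)=q(v+\epsilon z), \]
and $\sigma^{-1}(v+q\epsilon z)\in A$, so $(w,y)$ is again $q$-admissible. Hence $\Phi(c)$ is distributed as the class of $\sigma w$, where $w$ is drawn from the same measure $x_q$.

\end{document}
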